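# Global midline alignment of spots in a reaction-diffusion model of plant root hair initiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-time arrangement of localized patches of active protein in a 2-D reaction-diffusion (RD) model of root hair initiation. Avitabile, Breña-Medina and Ward derived a reduced system for the slow motion of these spots in a rectangular cell, and observed numerically that two spots line up on the midline. After restoring an auxin-dependent weight in that system, we prove alignment for any number $N$ of spots, and we give conditions under which it fails. Let $d$ be the aspect ratio of the cell. If $Nd\le 1/3$ and the auxin drift obeys an explicit bound, then, at leading order in the logarithm of the spot size, almost every initial configuration converges to a unique aligned steady-state. To all logarithmic orders, an exact identity shows that the matrix governing linear transverse stability also excludes off-midline steady-states of arbitrary amplitude. Finally, as $d\to0$, no longitudinal auxin profile can hold more than $(c_*+o(1))/d$ spots stably on the midline, where $c_*\approx1.41$ is sharp. A sufficiently strong longitudinal gradient destroys alignment for every $N\ge2$.

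## 1. Introduction

We ask whether the patches of active protein in a model of root hair (RH) initiation must line up along the axis of the cell, and how many patches the axis can hold. The model is a Schnakenberg-type RD system with a spatially varying coefficient. It was proposed by Payne and Grierson [2], analyzed for spikes and stripes in [3, 4], and analyzed for 2-D spots by Avitabile, Breña-Medina and Ward [1].

Biologically, the site of a hair on a root cell of *Arabidopsis thaliana* is marked by an accumulation of small G-proteins, the Rho of Plants (ROPs). These switch between a slowly diffusing active form and a rapidly diffusing inactive form. In the model, activation is autocatalytic and is promoted by the hormone auxin, whose concentration decreases along the cell.

In [1], the hybrid asymptotic-numerical method of [5] was used to reduce the RD system to a differential-algebraic (DAE) system for the spot locations. Alignment was exhibited by integrating this system for two spots, and by simulation and continuation of the RD system. It was attributed to the auxin gradient, but no criterion for it was given.

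For the homogeneous Schnakenberg model, stable spot patterns are related in [6] to local minima of a Green's function energy. Localized heterogeneities were treated later in [7]. The available results on single rows of spots are linear or numerical. Thresholds for the zigzag instability of a ring in an annulus are computed in [8], and oscillatory instabilities of a row in a rectangle in [9]. For the related problem of optimal traps, collinear patterns of two to five traps in thin ellipses are computed in [10], and patterns with one or several rows in rectangles in [11]. We know of no earlier result that excludes all stable non-collinear patterns, or that proves global convergence to a row. Our main goal is to do both, with constants independent of $N$.

In the scaling of [1], the active and inactive ROP densities $u$ and $v$ satisfy

$$
\begin{aligned}
u_t&=\varepsilon^2\Delta u+\alpha u^2v-u+\varepsilon^4(\tau\gamma)^{-1}v,\\
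\tau\varepsilon^2v_t&=D_0\Delta v-\varepsilon^2v+1-\varepsilon^{-2}\left[\tau\gamma(\alpha u^2v-u)+\beta\gamma u\right],
\end{aligned}\tag{1.1}
$$

in $\Omega=(0,1)\times(0,d)$, with $d\le1$ and no-flux boundary conditions. Here $0<\varepsilon\ll1$, and $D_0,\tau,\beta,\gamma$ are positive constants. The auxin distributions used in [1] are

$$
\text{(i)}\ \ \alpha=e^{-\nu x},\qquad \text{(ii)}\ \ \alpha=e^{-\nu x}\sin(\pi y/d).\tag{1.2}
$$

We allow any $\alpha$ that is positive, bounded and real-analytic in $\Omega$, even about the midline $y=d/2$, and nonincreasing in $|y-d/2|$.

As in [1], the passage from (1.1) to the DAE system is by formal matched asymptotics. Every proposition below is a rigorous statement about that DAE system, and is proved by the calculation that precedes it.

The paper is arranged as follows. In §2 we correct the DAE system and write it in terms of image spots. In §3 we derive an exact criterion for alignment. In §4 we prove our main result, Proposition 4.2, on global alignment. In §5 we show how crowding or a strong gradient destroys alignment. Open problems are discussed in §6.

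## 2. The Reduced System for Slow Spot Dynamics

### 2.1. Auxin Weights in the Spot Interaction

Let the spots be centered at $\mathbf x_1,\dots,\mathbf x_N$. Set $\alpha_j=\alpha(\mathbf x_j)$, $\omega=\sqrt{\beta\gamma/D_0}$ and $\sigma=-1/\log\varepsilon$. Near $\mathbf x_j$ we have $u\sim u_c/(\omega\sqrt{\alpha_j})$ and $v\sim\omega v_c/\sqrt{\alpha_j}$, where $u_c$ and $v_c$ are functions of $\rho=|\mathbf x-\mathbf x_j|/\varepsilon$ satisfying

$$
\Delta_\rho u_c+u_c^2v_c-u_c=0,\qquad \Delta_\rho v_c=\tfrac{\tau}{\beta}(u_c^2v_c-u_c)+u_c,
$$

with $u_c\to0$ and $v_c= S_{cj}\log\rho+\chi_c(S_{cj})+o(1)$ as $\rho\to\infty$.

Away from the spots, $v$ is a constant minus $2\pi\sum_iS_iG(\mathbf x;\mathbf x_i)$. Here $S_i=\omega S_{ci}/\sqrt{\alpha_i}$, and $G$ is the Neumann Green's function, with regular part $R$. Matching gives [1]

$$
S_j+\sigma\Big[\frac{\omega\chi_c(S_{cj})}{\sqrt{\alpha_j}}+2\pi S_jR_j+2\pi\sum_{i\ne j}S_iG_{ji}\Big]=C,\qquad \sum_jS_j=N\bar S,\tag{2.1}
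$$

where $C$ is independent of $j$ and $\bar S=d/(2\pi ND_0)$. The regular part of the outer field has gradient

$$
\boldsymbol\zeta_j=-2\pi\Big(S_j\nabla_{\mathbf x}R_j+\sum_{i\ne j}S_i\nabla_{\mathbf x}G_{ji}\Big)
$$

at $\mathbf x_j$. With a dot denoting differentiation in the slow time $\varepsilon^2t$, the solvability condition of [1, §3] is

$$
\dot{\mathbf x}_j=n_1(S_{cj})\,\hat{\boldsymbol\zeta}_j+n_2(S_{cj})\,\nabla\log\alpha_j .\tag{2.2}
$$

Here $\hat{\boldsymbol\zeta}_j$ is $\boldsymbol\zeta_j$ measured in the units of $v_c$, and

$$
n_1=-\frac{2}{\int_0^\infty P_1u_c'\rho\,d\rho},\qquad
n_2=\frac{\int_0^\infty(\frac\tau\beta P_2-P_1)u_c^2v_c\rho^2\,d\rho}{\int_0^\infty P_1u_c'\rho\,d\rho},
$$

where $(P_1,P_2)$ is the adjoint translation mode of the core problem, normalized by $P_2\sim1/\rho$.

Since $v\sim\omega v_c/\sqrt{\alpha_j}$, we must take $\hat{\boldsymbol\zeta}_j=\sqrt{\alpha_j}\,\boldsymbol\zeta_j/\omega$. That is,

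$$
\hat{\boldsymbol\zeta}_j=-2\pi\Big(S_{cj}\nabla_{\mathbf x}R_j+\sum_{i\ne j}\sqrt{\frac{\alpha_j}{\alpha_i}}\,S_{ci}\nabla_{\mathbf x}G_{ji}\Big).\tag{2.3}
$$

The factor $\sqrt{\alpha_j/\alpha_i}$ is absent from the formula in the arXiv version of [1]. It is needed whenever two spots lie at different auxin levels.

Our DAE system is (2.1)–(2.3), for a branch of positive strengths depending smoothly on the locations. We assume throughout that $\chi_c,n_1,n_2$ are real-analytic, with $n_1>0$ and $n_2\ge0$, on an open interval containing the values of $S_{cj}$ that occur. These signs were found numerically in [1]. We call a steady-state *unstable* if its linearization has an eigenvalue with positive real part, and *aligned* if all its spots lie on the midline.

Define $q_j=S_j/\bar S$ and $\kappa(S)=n_2(S)/(Sn_1(S))$, and write $\kappa_j=\kappa(S_{cj})$. Then (2.2) becomes

$$
\dot{\mathbf x}_j=-\frac{n_1S_{cj}}{2q_j^2}\left[\nabla_{\mathbf x_j}\mathcal G-2\kappa_jq_j^2\nabla\log\alpha_j\right],\qquad
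\mathcal G=2\pi\sum_jq_j^2R_j+4\pi\sum_{i<j}q_iq_jG_{ij},\tag{2.4}
$$

where the $q_j$ are held fixed in the differentiation.

### 2.2. The Green's Function and Image Spots

We introduce

$$
\xi=\frac{\pi x}{d},\quad \eta=\frac{\pi y}{d}-\frac\pi2,\quad \theta=\eta+\frac\pi2,\quad s=\sin\eta,\quad \ell=\frac\pi d,\quad h=\frac{\ell}{N}.
$$

The midline is $s=0$, and $h$ is the mean spacing. A cosine expansion in $y$, with reflection in the two ends of the cell, gives

$$
4\pi G=\frac{2(\xi^2+\xi'^2)}{\ell}-4\max(\xi,\xi')+\frac{4\ell}{3}+\sum_{\xi''\in\pm\xi'+2\ell\mathbb Z}w(|\xi-\xi''|,\eta,\eta'),
$$

where

$$
w(r,\eta,\eta')=4\sum_{k\ge1}\frac{e^{-kr}}{k}\cos k\theta\cos k\theta'=2r-\log(4\mathcal D).\tag{2.5}
$$

Summing the series shows that

$$
\begin{aligned}
\mathcal D&=(\cosh r-\cos(\eta-\eta'))(\cosh r+\cos(\eta+\eta'))\\
&=\sinh^2r+s^2+s'^2-2ss'\cosh r .
\end{aligned}\tag{2.6}
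$$

Removing the singularity, we find that the term $\xi''=\xi'$ contributes $-2\log\cos\eta$, plus a constant, to $4\pi R$.

Put $f=-w_r$ and $F=f+2=\partial_r\log\mathcal D$. From (2.5),

$$
|f|\le\frac{4}{e^r-1},\qquad |w_{rr}|\le\operatorname{csch}^2(r/2).\tag{2.7}
$$

On the midline, $f=4/(e^{2r}-1)$, so that $w_{rr}>0$ there.

We label the spots so that $\xi_1\le\dots\le\xi_N$, and extend the labels to $\mathbb Z$ by reflection:

$$
\xi_{1-j}=-\xi_j,\qquad \xi_{j+2N}=\xi_j+2\ell .
$$

Each image has the same $\eta_j$ and $q_j$ as its spot. We write $r_{ij}=|\xi_i-\xi_j|$ and call $\xi_{j+1}-\xi_j$ a *gap*. The symbol $\sum'$ denotes the sum over $1\le j\le N$ and $i\in\mathbb Z\setminus\{j\}$. By reflection symmetry, $i$ and $j$ may be interchanged in such sums. We will also use

$$
\sum_{n\in\mathbb Z}\operatorname{sech}^2(a+n\ell)\le1+\frac{4}{e^\ell-1}<1.185,\qquad a\in\mathbb R,\ \ \ell\ge\pi.\tag{2.8}
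$$

This holds because, after the smallest one, the numbers $|a+n\ell|$ are at least $\ell/2,\ell,3\ell/2,\dots$, and $\operatorname{sech}^2x\le4e^{-2x}$.

### 2.3. A Gradient Flow at Leading Order

At leading order in $\sigma$, which we refer to as $\sigma=0$, (2.1) gives $q_j=1$. Then $\kappa_j$ depends only on $\alpha_j$. Define $W=-2\Phi(\alpha)$, where $\alpha\Phi'(\alpha)=\kappa(\bar S\sqrt\alpha/\omega)$. In the variables $\mathbf z_j=(\xi_j,\eta_j)$, (2.4) reads

$$
\dot{\mathbf z}_j=-M_j\nabla_{\mathbf z_j}\mathcal E,\qquad M_j=\frac{\pi^2n_1S_{cj}}{2d^2q_j^2}>0,\tag{2.9}
$$

where, up to a constant,

$$
\mathcal E=\sum_{j=1}^N\Big[\frac2h\big(\xi_j-(j-\tfrac12)h\big)^2-\log\cos\eta_j+W(\mathbf z_j)\Big]+\frac12{\sum}'w(r_{ij},\eta_i,\eta_j).\tag{2.10}
$$

Since $w-2r$ is even in $r$, (2.10) holds for any labelling if $r_{ij}$ is read as $\xi_j-\xi_i$ for $i<j$. It may therefore be differentiated even when two spots have the same $\xi$. The longitudinal steady-state equations are

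$$
\frac4h\big(\xi_j-(j-\tfrac12)h\big)+W_\xi(\mathbf z_j)=\sum_{i<j}f_{ij}-\sum_{i>j}f_{ij}.\tag{2.11}
$$

We measure the longitudinal auxin drift by $A=\kappa\,\partial_x\log\alpha$, so that

$$
W_\xi=-2dA/\pi,\qquad W_{\xi\xi}=-2d^2A_x/\pi^2 .
$$

The energy $\mathcal E$ is bounded below, and tends to $+\infty$ if two spots collide or a spot reaches $\partial\Omega$. Each orbit of (2.9) therefore stays in a compact set of configurations. There $\mathcal E$ is analytic and the $M_j$ are bounded above and below. Łojasiewicz's theorem, in the form given in [12], then shows that the orbit converges to a critical point of $\mathcal E$.

If the Hessian at a critical point has a negative eigenvalue, that point is unstable. By the center-stable manifold theorem [13], the orbits that remain in a small neighborhood of it lie on a manifold of positive codimension. Countably many such neighborhoods cover all these critical points, and the flow maps are diffeomorphisms onto their images. Hence the orbits converging to such points form a null set. This is the covering argument of [14]. We summarize as follows.

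**Proposition 2.1.** *For $\sigma=0$, every solution converges to a steady-state. For Lebesgue-almost every initial configuration, the Hessian of $\mathcal E$ at the limit is positive semidefinite.*

## 3. An Exact Criterion for Alignment

In this section $\sigma\ge0$ and the strengths $q_j>0$ are arbitrary. Let

$$
b_j=1+2\kappa_jp(\mathbf z_j)\ge1,\qquad p=-\frac{\partial_\eta\log\alpha}{\tan\eta},
$$

where $p$ is extended to $\eta=0$ by continuity. For the two profiles in (1.2), $p\equiv0$ and $p\equiv1$ respectively. From (2.4)–(2.6), the transverse motion is

$$
\dot s_j=-M_jq_j\Big[q_jb_js_j-(1-s_j^2)\sum_{i\ne j}q_i\frac{2(s_j-s_i\cosh r_{ij})}{\mathcal D_{ij}}\Big].\tag{3.1}
$$

Suppose that the $\xi_j$ are distinct. Define a symmetric $N\times N$ matrix $\mathbf H$ by

$$
\mathbf s^T\mathbf H\mathbf s=\sum_jq_j^2b_js_j^2-{\sum}'q_iq_jQ_{ij},\qquad
Q_{ij}=\frac{s_i^2+s_j^2-2s_is_j\cosh r_{ij}}{\sinh^2r_{ij}},\tag{3.2}
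$$

with the coefficients $q_j,b_j,r_{ij}$ frozen at the given configuration.

The right-hand side of (3.1) vanishes at every aligned configuration. At an aligned steady-state the Jacobian is therefore block triangular, and its transverse block is $-\operatorname{diag}(M_j)\mathbf H$.

The same matrix controls large displacements. At any steady-state, multiply the bracket in (3.1) by $q_js_j/(1-s_j^2)$, sum over $j$, and symmetrize. This gives

$$
\sum_jq_j^2b_j\frac{s_j^2}{1-s_j^2}={\sum}'q_iq_j\Big(1-\frac{\sinh^2r_{ij}}{\mathcal D_{ij}}\Big),\tag{3.3}
$$

which holds even if some $\xi_j$ coincide. When they are distinct, $\mathcal D_{ij}/\sinh^2r_{ij}=1+Q_{ij}>0$, and (3.3) rearranges to

$$
\mathbf s^T\mathbf H\mathbf s+\sum_jq_j^2b_j\frac{s_j^4}{1-s_j^2}+{\sum}'q_iq_j\frac{Q_{ij}^2}{1+Q_{ij}}=0.\tag{3.4}
$$

The first sum is positive unless $\mathbf s=0$, and the second is nonnegative.

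To obtain a decay rate, let $\bar s=\max_i|s_i|$ be attained at $j$, with $s_j=\bar s$ without loss of generality. By (2.6),

$$
\mathcal D_{ij}=(s_j-s_i\cosh r_{ij})^2+(1-s_i^2)\sinh^2r_{ij}\ge(1-\bar s^2)\sinh^2r_{ij}.
$$

It follows that

$$
(1-\bar s^2)\frac{2(\bar s-s_i\cosh r_{ij})}{\mathcal D_{ij}}\le\frac{2\bar s(1+\cosh r_{ij})}{\sinh^2r_{ij}}=\bar s\operatorname{csch}^2(r_{ij}/2).
$$

The left-hand side is nonpositive when $i$ is an image of $j$. Substituting into (3.1) completes the proof of the following result.

**Proposition 3.1.** *Let $\sigma\ge0$, and consider configurations with distinct longitudinal coordinates.*

*(a) Every steady-state at which $\mathbf H$ is positive semidefinite is aligned.*

*(b) An aligned steady-state is unstable if $\mathbf H$ has a negative eigenvalue. Its transverse modes decay if $\mathbf H$ is positive definite.*

*(c) Along any solution, $\dot{\bar s}\le-\Gamma\bar s$ in the sense of upper right derivatives, where*

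$$
\Gamma=\min_jM_jq_j\Big(q_jb_j-\sum_iq_i\operatorname{csch}^2(r_{ij}/2)\Big)
$$

*and $i$ runs over the other spots and their images.*

No smallness of the displacements is required in (a) or (c), and both profiles in (1.2) are covered. As an example, take the two-spot geometry of [1], for which $d<0.43$, with $\sigma=0$. If $r_{12}\ge2.4$, the sum in (c) is at most

$$
2\operatorname{csch}^2(1.2)+2\sum_{k\ge1}\operatorname{csch}^2(k\ell/2)<0.9.
$$

The spots thus approach the midline exponentially for as long as their longitudinal separation exceeds $0.77d$.

## 4. Global Alignment in a Slender Cell

Proposition 3.1 says nothing about spots lying side by side, and such steady-states do exist by symmetry. We now show that all steady-states with closely spaced $\xi_j$ are unstable. We set $\sigma=0$ and assume that, throughout $\Omega$,

$$
Nd\le\tfrac13,\qquad d|A|\le1,\qquad d|A_x|\le1,\qquad d\,|A(x,y)-A(x,y')|\le\tfrac1{10}.\tag{4.1}
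$$

The last condition is automatic if $\alpha=\alpha(x)$. From (4.1) we get

$$
h\ge3\pi,\qquad |W_\xi|<0.64,\qquad |W_\xi(\xi,\eta)-W_\xi(\xi,\eta')|<0.064,\qquad \frac4h+W_{\xi\xi}>0.\tag{4.2}
$$

If $N\ge2$, then $d\le1/6$, and in addition

$$
\frac4h+W_{\xi\xi}\le\frac{4}{3\pi}+\frac{1}{3\pi^2}<0.46.\tag{4.3}
$$

### 4.1. A Two-Spot Inequality

We first compare the stiffness $w_{rr}$ of a pair with its repulsive force $F$. Put

$$
\delta=\cosh r-1,\qquad a_1=1-\cos(\eta-\eta'),\qquad a_2=1+\cos(\eta+\eta').
$$

Then $0\le a_1<a_2\le2$ and $\mathcal D=(\delta+a_1)(\delta+a_2)$. Hence

$$
w_{rr}=\omega_1+\omega_2,\qquad \omega_k=\frac{\delta-a_k-a_k\delta}{(\delta+a_k)^2}.
$$

If $r=0$ and $a_1>0$, then $a_1(w_{rr}+\frac12)=-1+a_1(\frac12-1/a_2)\le-1$.

For $r>0$, let $\lambda=\tanh(r/2)$ and $\mu_k=\delta/(\delta+a_k)\in[\lambda^2,1]$. Then $a_k\omega_k=P(\mu_k)$, where

$$
P(\mu)=(1-\mu)(2\mu-1)-\delta(1-\mu)^2.
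$$

On $[\lambda^2,1]$ we have $\delta(1-\mu)\le2\mu$, with equality at $\mu=\lambda^2$. Thus $P(\lambda^2)=\lambda^2-1$ and $P'=3-4\mu+2\delta(1-\mu)\le3$, so that

$$
a_1\omega_1\le\lambda^2-1+3(\mu_1-\lambda^2).
$$

Next, since $\delta(1-\mu_2)=a_2\mu_2$ and $a_2\le2$,

$$
a_2(\omega_2+\tfrac12)=(1-\mu_2)(2\mu_2-1)+a_2\big(\tfrac12-\mu_2(1-\mu_2)\big)\le\mu_2 .
$$

As $0\le a_1<a_2$, this gives $a_1(\omega_2+\frac12)\le\mu_2\le\lambda^2+3(\mu_2-\lambda^2)$. With $E=\mu_1+\mu_2-2\lambda^2\ge0$, and using $r\ge2\lambda$, we obtain

$$
a_1(w_{rr}+\tfrac12)\le2\lambda^2-1+3E,\qquad rF=\frac r\lambda(\mu_1+\mu_2)\ge2r\lambda+2E .
$$

Therefore

$$
\tfrac32r(F-\tfrac54)-a_1(w_{rr}+\tfrac12)\ge1-2\lambda^2+\tfrac32r(2\lambda-\tfrac54).
$$

If $\lambda\ge5/8$, then $r\ge2\lambda$ bounds the right-hand side below by $1-\frac{15}{4}\lambda+4\lambda^2$. If $\lambda<5/8$, convexity of $\operatorname{artanh}$ gives $r\le\frac85\log(\frac{13}{3})\,\lambda<\frac{12}5\lambda$, and the lower bound is $1-\frac92\lambda+\frac{26}{5}\lambda^2$. Both quadratics have negative discriminant. Since $2a_1=|e^{\mathrm i\eta}-e^{\mathrm i\eta'}|^2$, we have proved the following.

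**Lemma 4.1.** *For any two distinct points of the cell, with longitudinal separation $r\ge0$,*

$$
|e^{\mathrm i\eta}-e^{\mathrm i\eta'}|^2\big(w_{rr}+\tfrac12\big)<3r\big(F-\tfrac54\big).
$$

### 4.2. Instability of Spot Clusters

Consider a steady-state at which the Hessian of $\mathcal E$ is positive semidefinite. We claim that every gap is at least $r_0=17/4$.

Call a maximal run of consecutive labels in $\mathbb Z$, joined by gaps less than $r_0$, a *cluster*. The gaps are periodic with mean $h>r_0$, so the cluster sizes are bounded. Choose a cluster $\mathcal C$ of the largest size $n$, and suppose that $n\ge2$.

The $k$-th cluster on either side of $\mathcal C$ has at most $n$ points and lies at distance at least $kr_0$. Since $e^{r_0}>70$, both $\sum_k4/(e^{kr_0}-1)$ and $\sum_k\operatorname{csch}^2(kr_0/2)$ are less than $0.06$. By (2.7), for $j\in\mathcal C$,

$$
\sum_{i\notin\mathcal C}|f_{ij}|\le0.12\,n,\qquad \sum_{i\notin\mathcal C}|w_{rr}(r_{ij},\eta_i,\eta_j)|\le0.12\,n .\tag{4.4}
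$$

Up to reflections, either $\mathcal C$ straddles an end of the cell or $\mathcal C\subset\{1,\dots,N\}$. It cannot straddle both ends, since it would then be infinite.

*A cluster at an end.* The conditions (4.1) are unchanged by $x\mapsto1-x$, so we may take $\mathcal C=\{1-m,\dots,m\}$, with $n=2m$ and $m\le N$. Then $\xi_j\le(j-\frac12)r_0$ for $1\le j\le m$. We sum (2.11) over these $j$. By (4.2), the left-hand side is at most

$$
-2m^2(1-r_0/h)+0.64\,m<-0.45\,m^2 .
$$

On the right-hand side, the interactions among $1,\dots,m$ cancel. By (2.5), those with the mirror images add up to

$$
\sum_{i,j=1}^mf(\xi_i+\xi_j,\eta_i,\eta_j)=4\sum_{k\ge1}\Big(\sum_{j=1}^me^{-k\xi_j}\cos k\theta_j\Big)^2\ge0 .
$$

By (4.4), the remaining terms total at least $-0.24\,m^2$. This is a contradiction.

*An interior cluster: first variation.* Now let $\mathcal C\subset\{1,\dots,N\}$, so that $N\ge2$. Sums over $i<j$ will be over pairs in $\mathcal C$. Substituting $f=F-2$ for these pairs in (2.11), the terms linear in the label $j$ cancel, and

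$$
\sum_{i\in\mathcal C}\operatorname{sgn}(j-i)F_{ij}=Z_j+\text{const},\qquad Z_j=\frac4h\xi_j+W_\xi(\mathbf z_j)+e_j,
$$

where $|e_j|\le0.12\,n$. We multiply by $\xi_j$ minus its mean over $\mathcal C$, and sum. Using (4.2) and (4.3),

$$
\sum_{i<j}r_{ij}F_{ij}=\frac1n\sum_{i<j}r_{ij}(Z_j-Z_i)\le\frac1n\sum_{i<j}r_{ij}\,(0.46\,r_{ij}+0.064+0.24\,n).
$$

Let $\bar\jmath$ be the mean label in $\mathcal C$. Since $r_{ij}\le(j-i)r_0$,

$$
\sum_{i<j}r_{ij}^2\le r_0\sum_{i<j}(j-i)r_{ij}=nr_0\sum_{j\in\mathcal C}(j-\bar\jmath)\xi_j=\frac{nr_0}{2}\sum_{i<j}r_{ij}.
$$

Because $0.23\,r_0+0.032+0.24=1.2495$, we conclude that

$$
\sum_{i<j}r_{ij}\big(F_{ij}-\tfrac54\big)\le0.\tag{4.5}
$$

*An interior cluster: second variation.* We now shear the cluster along the cell. For $j\in\mathcal C$, let $X_j$ be $e^{\mathrm i\eta_j}$ minus its mean over $\mathcal C$. Set $X_j=0$ for the other spots, and extend by $X_{1-j}=-X_j$ and $X_{j+2N}=X_j$. Adding the second variations of (2.10) for the longitudinal displacements $\operatorname{Re}X$ and $\operatorname{Im}X$, we get

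$$
0\le\sum_{j\in\mathcal C}\Big(\frac4h+W_{\xi\xi}\Big)|X_j|^2+\frac12{\sum}'w_{rr}\,|X_i-X_j|^2 .
$$

For pairs that are not both in $\mathcal C$, we use $\frac12|X_i-X_j|^2\le|X_i|^2+|X_j|^2$. By reflection symmetry and (4.4), these pairs contribute at most $0.24\,n\sum_{\mathcal C}|X_j|^2$. Moreover,

$$
\sum_{j\in\mathcal C}|X_j|^2=\frac1n\sum_{i<j}|e^{\mathrm i\eta_i}-e^{\mathrm i\eta_j}|^2,
$$

and $0.46/n+0.24<\frac12$. Hence, by Lemma 4.1,

$$
0\le\sum_{i<j}|e^{\mathrm i\eta_i}-e^{\mathrm i\eta_j}|^2\big(w_{rr}+\tfrac12\big)<3\sum_{i<j}r_{ij}\big(F_{ij}-\tfrac54\big).
$$

This contradicts (4.5). Thus $n=1$, and the claim is proved.

### 4.3. Convergence to the Aligned State

For any $\mathbf s$ we have $Q_{ij}\le\frac12(s_i^2+s_j^2)\operatorname{csch}^2(r_{ij}/2)$. When all gaps are at least $r_0$, this gives $\mathbf s^T\mathbf H\mathbf s\ge0.88|\mathbf s|^2$. By Proposition 3.1(a), every steady-state with positive semidefinite Hessian is therefore aligned.

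On the convex set of aligned configurations with $0<\xi_1<\dots<\xi_N<\ell$, the Hessian of $\mathcal E$ is positive definite, since $w_{rr}>0$ and $4/h+W_{\xi\xi}>0$. As in Stieltjes' classical problem of charges on an interval, there is then at most one aligned steady-state. The global minimizer of $\mathcal E$ exists and must be this state. Its full Hessian is block diagonal by symmetry, and both blocks are positive definite. Proposition 2.1 now gives convergence to it from almost every initial configuration.

Finally, let $\sigma$ be small and positive. The implicit function theorem solves (2.1) near $S_j=\bar S$ on any compact set of configurations. The resulting vector field is $\mathcal O(\sigma)$-close to (2.9) in $C^1$, and is symmetric about the midline. The aligned sink therefore persists and, being locally unique, remains aligned. A compact subset of its basin at $\sigma=0$ enters any given neighborhood of the sink in a bounded time, so it is still attracted for small $\sigma$. Such compact subsets exhaust the full measure. We have obtained our main result.

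**Proposition 4.2.** *Let $N\ge1$ and assume (4.1).*

*(a) For $\sigma=0$ there is, up to relabelling, exactly one aligned steady-state. It is exponentially stable, and every other steady-state is unstable. The solution starting from almost every initial configuration converges to it.*

*(b) For each $\epsilon_0>0$ there is a $\sigma_0>0$, depending also on the other parameters, with the following property. For $0<\sigma<\sigma_0$, the DAE system has an exponentially stable aligned steady-state that attracts, up to relabelling, all initial configurations outside a set of measure $\epsilon_0$.*

To apply this to (1.2), fix $\nu$ and the typical source parameter $\bar S/\omega$. For profile (i), $A=-\nu\kappa$ is a fixed function of $x$. Thus (4.1) holds for all sufficiently small $d$ and all $N\le1/(3d)$.

For profile (ii), $A$ may be unbounded near the long sides. However, $\mathcal D\le(\cosh r+1)^2$, so (3.3) and (2.8) give

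$$
\sum_j\tan^2\eta_j\le{\sum}'\operatorname{sech}^2(r_{ij}/2)<3N^2
$$

at every steady-state. The bounds on $A$ were used only in a strip about the midline containing the steady-states. On the strip $\tan^2\eta\le3N^2$, both $A$ and $A_x$ are bounded independently of $d$. Hence Proposition 4.2 also holds for profile (ii), for each $N$ and all sufficiently small $d$.

## 5. Loss of Alignment

We now show that, for a longitudinal profile, restrictions on both $Nd$ and $d|A|$ are necessary. Throughout this section $\alpha=\alpha(x)$, so that $b_j=1$, and $N\ge2$.

### 5.1. Crowding and Strong Gradients

Consider an aligned steady-state that is not unstable, with any $\sigma\ge0$. Then $\mathbf H$ is positive semidefinite. Put $s_j=\varphi_j/q_j$ in (3.2), and use $\varphi_i^2q_j/q_i+\varphi_j^2q_i/q_j\ge2|\varphi_i\varphi_j|$. This eliminates the strengths, and gives

$$
0\le\sum_j\varphi_j^2+{\sum}'|\varphi_i\varphi_j|\,\psi_{ij},\qquad
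\psi_{ij}=\begin{cases}\operatorname{sech}^2(r_{ij}/2),&\varphi_i\varphi_j\ge0,\\ -\operatorname{csch}^2(r_{ij}/2),&\varphi_i\varphi_j<0.\end{cases}\tag{5.1}
$$

Take $\varphi=\pm1$ on two adjacent spots with gap $g$, and $\varphi=0$ on the others. By (2.8), the images of either spot contribute to its own term at most $1.185+8/(e^{2\ell}-1)<1.2$. Hence $\operatorname{csch}^2(g/2)\le2.2$, which implies

$$
\xi_{j+1}-\xi_j>\tfrac54,\qquad 1\le j<N.\tag{5.2}
$$

For $\sigma=0$, (5.2) gives $r_{2-k,2}>\frac54\lceil k/2\rceil$ for $k\ge1$. Equation (2.11) for $j=2$ then yields

$$
W_\xi(\xi_2)\le6+8\sum_{k\ge1}\frac1{e^{5k/2}-1}<6.8 .
$$

Thus $-dA<3.4\pi<11$ at the second spot. By reflection, $dA<11$ at spot $N-1$. Combining these bounds with Proposition 2.1, we obtain the following result.

**Proposition 5.1.** *Let $\alpha=\alpha(x)$ and $N\ge2$. Every aligned steady-state is unstable if either*

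*(a) $(N-1)d\ge4\pi/5$, for any $\sigma\ge0$; or*

*(b) $\sigma=0$ and $d|A|\ge11$ along the whole cell.*

*In either case, for $\sigma=0$, almost every solution converges to a steady-state that is not aligned.*

### 5.2. The Capacity of the Midline

The constant in (a) can be made sharp as $d\to0$. We use the staggered mode, which is familiar from ion chains [15] and rings of spots [8]. Define

$$
\Psi(g)=\operatorname{csch}^2(g/2)-\sum_{m\ge1}\operatorname{sech}^2(mg),\qquad
\Lambda(g)=1-2\Psi(g)-2\sum_{n=3,5,\dots}\operatorname{csch}^2(ng/2).
$$

For $g\ge5/4$ we have $\varrho=e^{-g}<0.3$. From $\operatorname{csch}^2(g/2)=4\sum_kk\varrho^k$ and $(\operatorname{sech}^2x)''\le16e^{-2x}$, we find

$$
\Psi''\ge4\varrho+32\varrho^2-\frac{16\varrho^2(1+\varrho^2)}{(1-\varrho^2)^3}>0 .
$$

Since $\Psi\to0$ at infinity, $\Psi$ is convex and decreasing on $[5/4,\infty)$, and $\Lambda$ is increasing there. The first few terms of the series give $\Lambda(2.2)\approx-0.035$ and $\Lambda(2.25)\approx0.025$. So $\Lambda$ has a unique zero $h_*\approx2.23$ on this interval. We set $c_*=\pi/h_*\approx1.41$.

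*Upper bound.* Consider aligned steady-states that are not unstable, along a sequence with $d\to0$ and $Nd\to c>0$. The profile and $\sigma$ may vary along the sequence. Take $\varphi_j=(-1)^j$ for $1\le j\le N$ in (5.1). By (5.2), $r_{ij}\ge\frac54\lfloor|i-j|/2\rfloor$, so the terms involving images total at most an absolute constant.

Let $g_1,\dots,g_{N-1}$ be the gaps between the spots. The function $\operatorname{sech}^2$ is convex on $[5/4,\infty)$, so

$$
\operatorname{sech}^2(r_{i,i+2m}/2)\le\frac1{2m}\sum_{k=i}^{i+2m-1}\operatorname{sech}^2(mg_k).
$$

For fixed $m$, each gap occurs in at most $2m$ of these sums. Thus the adjacent pairs and the pairs with even $j-i$ together contribute at most

$$
-2\sum_k\Psi(g_k)\le-2(N-1)\Psi\Big(\frac{\ell}{N-1}\Big).
$$

For odd $n\ge3$ we have $\sum_ir_{i,i+n}\le n\ell$. By Jensen's inequality, the pairs with $j-i=n$ contribute at most

$$
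-2(N-n)\operatorname{csch}^2\frac{n\ell}{2(N-n)} .
$$

We retain finitely many odd $n$, divide (5.1) by $N$, and pass to the limit. Letting the number of retained terms increase then gives $\Lambda(\pi/c)\ge0$. Since $\pi/c\ge5/4$ by (5.2), it follows that $c\le c_*$.

*Sharpness.* Let $\sigma=0$, let $A$ and $A_x$ be bounded independently of $d$, and let $Nd\to c\in(0,c_*)$ as $d\to0$. For small $d$ we have $4/h+W_{\xi\xi}>0$. By convexity there is a unique aligned steady-state, and its longitudinal modes decay.

The displacements $\xi_j-(j-\frac12)h$ form an odd periodic sequence. At a label where this sequence is largest, $r_{j,j+n}\le nh\le r_{j-n,j}$ for all $n\ge1$. The right-hand side of (2.11) is then nonpositive, so

$$
\max_j\big|\xi_j-(j-\tfrac12)h\big|\le\frac h4\max|W_\xi|=\mathcal O(d).
$$

The terms of (3.2) decay exponentially in $|i-j|$. Hence $\mathbf H$ differs in norm by $\mathcal O(d)$ from its value at equal spacing. The eigenvalues at equal spacing are values of the symbol

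$$
\hat H(\vartheta)=1+4\sum_{n\ge1}\frac{\cosh nh\,\cos n\vartheta-1}{\sinh^2nh},
$$

and $\hat H(\pi)=\Lambda(h)$.

Put $B_n=\cosh nh/\sinh^2nh$. For even $n$, we have $1-\cos n\vartheta\le n^2(1+\cos\vartheta)$. For $h\ge2$, we have $B_1\ge2e^{-h}$, and $B_n\le2.01e^{-nh}$ when $n\ge2$. Therefore

$$
\hat H(\vartheta)-\hat H(\pi)\ge4(1+\cos\vartheta)\Big(B_1-\sum_{n\ \mathrm{even}}n^2B_n\Big)\ge0 .
$$

Thus $\mathbf H\ge\Lambda(\pi/c)-o(1)>0$, and the steady-state is exponentially stable. We summarize as follows.

**Proposition 5.2.** *Let $N_{\max}(d)$ be the largest $N$ for which some longitudinal auxin profile and some $\sigma\ge0$ admit an aligned steady-state that is not unstable. Then*

$$
\lim_{d\to0}d\,N_{\max}(d)=c_*\approx1.41 .
$$

*For $\sigma=0$, this limit is attained by every family of longitudinal profiles with $A$ and $A_x$ uniformly bounded.*

## 6. Discussion

We have turned the numerical observation of alignment in [1] into a global convergence theorem for the reduced dynamics. It holds for any number of spots, under the explicit condition (4.1). For longitudinal profiles, the bounds on $Nd$ and $d|A|$ in that condition are necessary up to the values of their constants.

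The analysis also identifies the mechanism. When $\alpha=\alpha(x)$, the auxin exerts no direct transverse force in (3.1). The restoring force comes from the long sides of the cell, and it acts even when the auxin is uniform. A longitudinal gradient selects the positions along the midline. It cannot raise the asymptotic capacity $c_*/d$, and when strong it breaks up the row. A transverse gradient does promote alignment, by adding $2\kappa_jp\,q_j^2$ to the diagonal of $\mathbf H$.

For uniform auxin, $\mathcal E$ is the Green's function sum that is minimized in the optimal trap problem of [10]. Proposition 4.2 then shows that, for $Nd\le1/3$, the equally spaced row on the midline is its only local minimizer in the rectangle.

Several questions remain. We have not proved the reduction of (1.1) to the DAE system, or the properties of the core coefficients assumed in §2.1. The reduction also presupposes that the spots neither split nor are annihilated on the fast time-scale. For $1/3<Nd<c_*$, which includes the two-spot example of [1], Proposition 3.1 applies, but we have not excluded stable patterns with spots side by side. It would be interesting to know whether global alignment persists up to $c_*$, and to test the weight in (2.3) against the longitudinal discrepancy between the DAE and RD trajectories reported in [1].
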